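\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Polynomial Superconcentration and Chaos\\ in Quantum Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fluctuations of mean-field quantum spin glasses with a local sign symmetry, a class that contains the transverse-field Sherrington--Kirkpatrick (SK) model and random $k$-local Pauli Hamiltonians. For $N$ spins, Gaussian concentration bounds the variance of the free energy by $O(N)$. We improve this to $O(N^{4/5})$, uniformly in the temperature and the transverse field and including the ground state energy, and we prove disorder chaos under polynomially small perturbations. For the transverse-field SK model the bound becomes $O(N^{2/3}(\log N)^{1/3})$. At positive temperature, both variance bounds extend to centered disorders with a finite fourth moment. The proof does not use the Parisi formula. It rests on the monotonicity of $\Tr\sqrt{Q}\sqrt{Q'}$ under partial traces, applied to the Wiener chaos expansion of the gradient of the free energy.
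\end{abstract}

\section{Introduction and main results}

Quantum spin glasses \cite{BM} describe disordered magnets in which non-commuting terms compete with the glassy order, and they serve as models of a typical local Hamiltonian. We consider the following family. Fix integers $r\geq 1$ and $P\geq 2$. Each site $i\in[N]$ carries a finite-dimensional Hilbert space and $r$ Hermitian operators $S_{(i,1)},\dots,S_{(i,r)}$ of norm at most one. We call $i$ the site and $a$ the label of an element $(i,a)$ of $X=[N]\times[r]$. Let $\cT_p$ be the collection of $p$-element subsets of $X$ whose elements have distinct sites, and let $\cT=\cT_2\cup\dots\cup\cT_P$. We write $I\sim i$ if some element of $I$ has site $i$. On the tensor product of the $N$ spaces, the Hamiltonian is
\[
-H_N=B+\sum_{I\in\cT}\frac{c_I\,g_I}{N^{(|I|-1)/2}}\,S_I,\qquad S_I=\prod_{x\in I}S_x .
\]
Here the $g_I$ are i.i.d.\ standard Gaussian, $c_I\in[-1,1]$ depends only on the multiset of labels of $I$, and $B$ is a deterministic Hermitian operator of arbitrary norm. The free energy and its zero-temperature limit are
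\[
F_N(\beta)=\frac1\beta\log\Tr e^{-\beta H_N},\qquad F_N(\infty)=-\lambda_{\min}(H_N).
\]
We denote by $\la\cdot\ra$ the expectation in the Gibbs state. For $\beta=\infty$ this state is the normalized projection onto the ground space.

The Gaussian Poincar\'e inequality gives $\Var F_N(\beta)=O(N)$. For the classical SK model without external field, Chatterjee \cite{C09,C14} lowered this to $O(N/\log N)$. He called such an improvement superconcentration and showed that it is equivalent to chaos in the disorder. Chen and Lam \cite{CL} extended superconcentration to non-Gaussian disorders. The logarithmic gain in this model has recently been replaced by a power of $N$. Aronow and Lopatto \cite{AL} obtained polynomial bounds, and by \cite{OA1,OA2} the variance is of order $N^{1/3}$ at each fixed temperature in the spin glass phase. The argument of \cite{AL} uses the Parisi formula and the transitive action of the spin flips on the set of configurations. Such transitivity is not available for quantum states.

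For the transverse-field SK model, Crawford \cite{Cr} proved the existence and universality of the limiting free energy. Variational formulas for it were found in \cite{AB,MW}, and replica symmetry breaking was established in \cite{LMRW}. Random $k$-local Hamiltonians were studied in \cite{ES,AGK,ACKK,AG}. To our knowledge, the only variance bound for these models that holds at all temperatures is the linear one, see for instance \cite{Cr,AG}. We show that it can be improved by a power of $N$.

We assume throughout that the sign of each spin component can be reversed locally:
\begin{itemize}
\item[(S)] For each $x=(i,a)\in X$ there is a unitary $V$, acting only on site $i$ and commuting with $B$, such that $VS_xV^*=-S_x$ and $VS_{(i,b)}V^*=\pm S_{(i,b)}$ for all $b\in[r]$.
\end{itemize}
For $0\leq t<1$, let $\la\cdot\ra_t$ be the Gibbs expectation for the disorder $tg+\sqrt{1-t^2}\,\tilde g$, where $\tilde g$ is an independent copy of $g$. The overlap between the original and the perturbed system is
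\[
q_N(t)=\sum_{I\in\cT}\frac{c_I^2}{N^{|I|}}\,\E\bigl[\la S_I\ra\la S_I\ra_t\bigr].
\]
Each term of this sum is nonnegative. Our first result applies to the whole family.

\begin{theorem}\label{thm1}
There is a constant $C$, depending only on $r$ and $P$, such that under {\rm (S)}, for all $N\geq2$, $\beta\in(0,\infty]$ and $t\in[0,1)$,
\[
q_N(t)\leq \frac{C}{N^{1/4}(1-t)^{5/4}}\qquad\text{and}\qquad \Var F_N(\beta)\leq CN^{4/5}.
\]
\end{theorem}

For two-body interactions of uniform strength, the gradient of the free energy is essentially a positive semidefinite matrix. This leads to a better exponent.

\begin{theorem}\label{thm2}
Suppose that {\rm (S)} holds, $P=2$ and $c_I=1$ for all $I$. There is a constant $C$, depending only on $r$, such that for all $N\geq2$, $\beta\in(0,\infty]$ and $t\in[0,1)$,
\[
q_N(t)\leq \frac{C}{(1-t)^{3/2}}\sqrt{\frac{\log N}{N}}\qquad\text{and}\qquad \Var F_N(\beta)\leq CN^{2/3}(\log N)^{1/3}.
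\]
\end{theorem}

The third result transfers both variance bounds to other disorders, which need not be symmetric.

\begin{theorem}\label{thm3}
Suppose that {\rm (S)} holds and $\beta<\infty$. Let $(h_I)_{I\in\cT}$ be independent with $\E h_I=0$, $\E h_I^2=1$ and $\E h_I^4\leq m$, and let $F_N^h(\beta)$ be the free energy with $h$ in place of $g$. Then, for a constant $C$ depending only on $r,P,\beta$ and $m$,
\[
\Var F_N^h(\beta)\leq 2\Var F_N(\beta)+C\sqrt N .
\]
\end{theorem}

\begin{remark}
We do not claim that the exponents $4/5$ and $2/3$ are optimal. Since the classical SK model belongs to the family, neither can be taken below $1/3$, by \cite{OA1,OA2}. For that model at a fixed positive temperature with Gaussian disorder, those results are stronger than ours.
\end{remark}

\begin{remark}
Some symmetry is necessary, because the classical SK model in an external field has variance of order $N$ \cite{CDP}. The isotropic quantum Heisenberg model, with one scalar coupling per pair of sites, has no local symmetry of this kind and is not covered.
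\end{remark}

\begin{remark}
Theorem~\ref{thm1} follows from Proposition~\ref{prop} below, which concerns general functions of a Gaussian array. It requires neither convexity nor permutation invariance.
\end{remark}

In the following examples, $\sigma_i^x,\sigma_i^y,\sigma_i^z$ are the Pauli matrices at site $i$.

\begin{example}[Transverse-field SK model]
Let
\[
-H_N=\frac1{\sqrt N}\sum_{i<j}g_{ij}\sigma_i^z\sigma_j^z+b\sum_i\sigma_i^x .
\]
Condition (S) holds with $V=\sigma_i^x$, so Theorem~\ref{thm2} applies uniformly in $b$ and $\beta$. Measure the two states $\la\cdot\ra$ and $\la\cdot\ra_t$ in the $\sigma^z$ basis, and let $R$ be the normalized overlap of the two outcomes. Then $\E R^2=N^{-1}+2q_N(t)$, which tends to zero when $1-t\gg(\log N/N)^{1/3}$. The field term may be replaced by any real function of $\sigma^x_1,\dots,\sigma_N^x$. Theorem~\ref{thm1} covers the finite mixtures of $p$-spin interactions, $p\geq2$, in a transverse field.
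\end{example}

\begin{example}[Random $k$-local Hamiltonians]
Take $r=3$, the three Pauli matrices at each site, $B=0$ and $c_I=\mathbf 1\{|I|=k\}$ with $k\geq 2$. For $V$ we can use a Pauli matrix different from $S_x$. The ground state energy, which is of order $N$ in this normalization, has variance $O(N^{4/5})$. For $k=2$, Theorem~\ref{thm2} applies.
\end{example}

\begin{example}[Multi-species models]
Divide the sites into $r$ species. Put $S_{(i,a)}=\sigma_i^z$ if $i$ belongs to species $a$, and $S_{(i,a)}=0$ otherwise. Theorem~\ref{thm1} then applies to multi-species Ising models, with or without a transverse field. No convexity of the covariance is needed, so the bipartite model is included.
\end{example}

\noindent{\bf Proof sketch.} We start from Chatterjee's interpolation identity, which here reads
\[
\Var F_N(\beta)=N\int_0^1q_N(t)\,dt .
\]
We smooth the gradient of the free energy by a small noise and arrange it as a matrix whose rows are indexed by $X$. This matrix has bounded trace norm, so only a few of its singular directions matter. Let $Z,Z'$ be the matrices obtained from two disorders with correlation $\rho$. We compare them through the affinity $\cA(Q,Q')=\Tr\sqrt Q\sqrt{Q'}$, and set $\alpha=\cA(ZZ^\top,Z'Z'^\top)$.

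As in the cavity method, we regard the rows at site $i$ as functions of the couplings at $i$. The smoothed gradient depends only weakly on a typical site. Hence averaging each row over its own couplings changes the Gram matrices very little, and $\alpha$ is close to an affinity between two operators on a Gaussian $L^2$ space. By (S), the rows have no constant term in their Wiener chaos expansions. We may therefore trace out all tensor factors but one, which cannot decrease the affinity and produces a factor $\rho^2$. Since the rows are gradients, what remains is the Gram matrix of the columns. Since the couplings are symmetric in their sites, a second partial trace leads back to $ZZ^\top$ and $Z'Z'^\top$. Altogether,
\[
\E\alpha\leq\rho^2\,\E\alpha+\text{error}.
\]
The error is polynomially small in $N$, so $\alpha$ is small even when $1-\rho$ is a small negative power of $N$.

\section{Proof of Theorem \ref{thm1}}

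\subsection{Preliminary lemmas}

Apart from operators on the spin space, all matrices below are real. We write $\|\cdot\|_p$ for the Schatten norms, $U\cdot V=\Tr U^\top V$ and $|U|=(U^\top U)^{1/2}$. A \emph{channel} is a map $Q\mapsto\sum_kK_kQK_k^\top$ with $\sum_kK_k^\top K_k=\mathrm{Id}$. Channels preserve the trace and do not increase the trace norm of a symmetric matrix. For positive semidefinite $Q,Q'$, let
\[
\cA(Q,Q')=\Tr\sqrt Q\sqrt{Q'}\geq0 .
\]
We use the following results from matrix analysis. They hold in every dimension, and hence for operators of finite rank.
\begin{itemize}
\item[(M1)] (Lieb \cite{L}, Uhlmann \cite{U}) The function $\cA$ is jointly concave, and $\cA(Q,Q')\leq\cA(\Psi Q,\Psi Q')$ for every channel $\Psi$.
\item[(M2)] (Birman--Koplienko--Solomyak; see Ando \cite{An}) For positive semidefinite $Q,Q'$, we have $\|\sqrt Q-\sqrt{Q'}\|_4\leq\|Q-Q'\|_2^{1/2}$.
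\item[(M3)] (Araki--Yamagami \cite{AY} for $p=2$, Davies \cite{D} for $p=4$) There is an absolute constant $C$ such that $\bigl\||U|-|V|\bigr\|_p\leq C\|U-V\|_p$ for all $U,V$ and $p\in\{2,4\}$.
\end{itemize}

\begin{lemma}\label{lem:elem}
\begin{itemize}
\item[{\rm (i)}] For matrices $U,V$ of the same size,
\[
(U\cdot V)^2\leq\cA(UU^\top,VV^\top)\,\cA(U^\top U,V^\top V).
\]
\item[{\rm (ii)}] Let $A_1,A_2,\hat A_1,\hat A_2$ be positive semidefinite. Suppose that for $\ell=1,2$,
\[
\Tr\hat A_\ell\leq1,\qquad\|A_\ell-\hat A_\ell\|_\infty\leq\varepsilon,\qquad|\Tr A_\ell^2-\Tr\hat A_\ell^2|\leq\tau .
\]
Then $|\Tr A_1A_2-\Tr\hat A_1\hat A_2|\leq4\varepsilon+\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Take singular value decompositions $U=\sum_j\lambda_ju_jv_j^\top$ and $V=\sum_k\mu_ku_k'v_k'^\top$. Then $U\cdot V=\sum_{j,k}\lambda_j\mu_k(u_j\cdot u_k')(v_j\cdot v_k')$. The two affinities in (i) equal $\sum_{j,k}\lambda_j\mu_k(u_j\cdot u'_k)^2$ and $\sum_{j,k}\lambda_j\mu_k(v_j\cdot v'_k)^2$, so (i) is the Cauchy--Schwarz inequality.

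For (ii), put $\Delta_\ell=A_\ell-\hat A_\ell$. Then
\[
\|\Delta_\ell\|_2^2=\Tr A_\ell^2-\Tr\hat A_\ell^2-2\Tr\Delta_\ell\hat A_\ell\leq\tau+2\varepsilon .
\]
The difference to be bounded is $\Tr\Delta_1\hat A_2+\Tr\hat A_1\Delta_2+\Tr\Delta_1\Delta_2$. These terms are at most $\varepsilon$, $\varepsilon$ and $\tau+2\varepsilon$ in absolute value.
\end{proof}

Let $\cC=\cT_1\cup\dots\cup\cT_{P-1}$. For $v\in\R^{\cT}$, define the $X\times\cC$ matrix $\mathsf M(v)$ by
\[
\mathsf M(v)_{x,A}=
\begin{cases}
N^{-1/2}\,v_{A\cup\{x\}}&\text{if the site of $x$ does not occur in $A$},\\
0&\text{otherwise}.
\end{cases}
\]
Note that
\begin{equation}\label{eq:inner}
\mathsf M(v)\cdot\mathsf M(w)=\frac1N\sum_{I\in\cT}|I|\,v_Iw_I .
\end{equation}
For such matrices, the Gram matrix of the rows is a marginal of the Gram matrix of the columns.

\begin{lemma}\label{lem:Phi}
There is a channel $\Phi$ such that $\Phi\bigl(\mathsf M(v)^\top\mathsf M(v)\bigr)=\mathsf M(v)\mathsf M(v)^\top$ for all $v\in\R^\cT$.
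\end{lemma}

\begin{proof}
Let $E$ range over $\{\emptyset\}\cup\cT_1\cup\dots\cup\cT_{P-2}$. Define the $X\times\cC$ matrix $K_E$ by $(K_E)_{x,A}=|A|^{-1/2}$ if $x\notin E$ and $A=E\cup\{x\}$, and by $0$ otherwise. Each $A\in\cC$ has exactly $|A|$ such decompositions, so $\sum_EK_E^\top K_E=\mathrm{Id}$. Let $\Phi(Q)=\sum_EK_EQK_E^\top$.

Write $v_{E,x,z}=v_{E\cup\{x,z\}}$ if the sites of $x$, $z$ and the elements of $E$ are all distinct, and $v_{E,x,z}=0$ otherwise. This expression is symmetric in $x$ and $z$. The $(x,x')$ entry of $\Phi(\mathsf M(v)^\top\mathsf M(v))$ is therefore
\[
\frac1N\sum_E\frac1{|E|+1}\sum_{z\in X}v_{E,x,z}\,v_{E,x',z}=\sum_{A\in\cC}\mathsf M(v)_{x,A}\,\mathsf M(v)_{x',A},
\]
where we grouped the terms according to $A=E\cup\{z\}$.
\end{proof}

The last lemma of this subsection is a law of large numbers over the sites. Let $\xi=(\xi_I)_{I\in\cT}$ be independent random vectors. Denote by $\E_i$ the integration over $(\xi_I)_{I\sim i}$, and put $D_i=1-\E_i$. The operators $D_i$ are commuting orthogonal projections in $L^2$. For a function $f$ of $\xi$, let $f^{(i)}$ be its value after $(\xi_I)_{I\sim i}$ is resampled, so that $\E|f-f^{(i)}|^2=2\E|D_if|^2$.

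If $\Xi$ is a matrix with rows indexed by $X$, then $\Xi_i$ denotes the block formed by the $r$ rows at site $i$. When $\Xi$ is a function of $\xi$, we set
\[
G(\Xi)=\sum_{i=1}^N\E_i\bigl[\Xi_i^\top\Xi_i\bigr],\qquad\cD(\Xi)=\sum_{j=1}^N\E\|D_j\Xi\|_2^2 .
\]

\begin{lemma}\label{lem:lln}
Suppose that $\|\Xi_i\|_2^2\leq\kappa/N$ for all $i$ and all $\xi$. Let $\Lambda$ be a linear map from the symmetric matrices to a Euclidean space such that $|\Lambda(Q)|\leq\|Q\|_1$. Then
\[
\E\bigl|\Lambda\bigl(G(\Xi)-\Xi^\top\Xi\bigr)\bigr|^2\leq\frac{4\kappa}{N}\,\cD(\Xi).
\]
\end{lemma}

\begin{proof}
Let $f_i=\Lambda(\Xi_i^\top\Xi_i)$, so that $\Lambda(\Xi^\top\Xi-G(\Xi))=\sum_iD_if_i$. Since the projections commute,
\[
\E\Bigl|\sum_iD_if_i\Bigr|^2=\sum_{i,j}\E\bigl[D_iD_jf_i\cdot D_iD_jf_j\bigr]\leq\sum_{i,j}\E|D_jf_i|^2 .
\]
The inequality $\|U^\top U-V^\top V\|_1\leq(\|U\|_2+\|V\|_2)\|U-V\|_2$ gives
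\[
|f_i-f_i^{(j)}|^2\leq\frac{4\kappa}{N}\,\|\Xi_i-\Xi_i^{(j)}\|_2^2 .
\]
Hence $\E|D_jf_i|^2\leq(4\kappa/N)\,\E\|D_j\Xi_i\|_2^2$. Now sum over $i$ and $j$.
\end{proof}

\subsection{Main estimates}\label{sec:main}

In this subsection, $F:\R^\cT\to\R$ is any smooth function whose derivatives of every positive order are bounded, and $Y=\mathsf M(\nabla F)$. We assume that for some $K>0$ and all $i\in[N]$, at every point,
\[
({\rm A}):\qquad\|Y_i\|_2^2\leq\frac{K^2}{N},\qquad\|Y\|_1\leq K,\qquad\E_iY_i=0 .
\]
Here $\E_i$ integrates the standard Gaussian variables $(g_I)_{I\sim i}$. Let $T_sf(g)=\E f(sg+\sqrt{1-s^2}\,\tilde g)$, with the expectation over $\tilde g$ only, and define
\[
\eta(t)=\sum_{I\in\cT}\E\bigl[\partial_IF\;T_t\partial_IF\bigr],\qquad0\leq t\leq1 .
\]
The operator $T_t$ multiplies the Hermite polynomials of degree $k$ by $t^k$. Therefore each term of $\eta$ is nonnegative and nondecreasing, and, as in \cite{C09,C14},
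\begin{equation}\label{eq:var}
\Var F(g)=\int_0^1\eta(t)\,dt .
\end{equation}

\begin{proposition}\label{prop}
Under {\rm (A)}, there is a constant $C$ depending only on $P$ such that
\[
\eta(t)\leq CK^2N^{3/4}(1-t)^{-5/4}\quad\text{for }0\leq t<1,\qquad\Var F(g)\leq CK^2N^{4/5}.
\]
\end{proposition}

We prepare the proof with two lemmas. Fix $s,\rho\in(0,1)$ and unit vectors $e,e'\in\R^2$ with $e\cdot e'=\rho$. Let $\xi_I$, $I\in\cT$, be independent standard Gaussian vectors in $\R^2$, and put
\[
g_I=e\cdot\xi_I,\qquad g'_I=e'\cdot\xi_I,\qquad Z=(T_sY)(g),\qquad Z'=(T_sY)(g').
\]
Both $Z$ and $Z'$ are of the form $\mathsf M(v)$. They satisfy the three conditions in (A), because norms are convex and $T_s$ commutes with $\E_i$. By \eqref{eq:inner},
\begin{equation}\label{eq:ZZ}
\E\,Z\cdot Z'=\frac1N\sum_{I\in\cT}|I|\,\E\bigl[\partial_IF\;T_{s^2\rho}\partial_IF\bigr]\geq\frac2N\,\eta(s^2\rho).
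\end{equation}

Let $\gamma_i$ be the law of $(\xi_I)_{I\sim i}$, and let $\mathcal H=\bigoplus_{i=1}^NL^2(\gamma_i;\R^r)$. To a bounded matrix-valued function $\Xi$ of $\xi$, with rows indexed by $X$, we associate a random operator $\cU[\Xi]$ with values in $\mathcal H$. For a vector $w$, the $i$-th component of $\cU[\Xi]w$ is $\Xi_iw$, viewed as a function of $(\xi_I)_{I\sim i}$ with all other variables held at their actual values. Thus
\begin{equation}\label{eq:U}
\cU[\Xi]^\top\cU[\Xi']=\sum_i\E_i\bigl[\Xi_i^\top\Xi_i'\bigr],\qquad\E\,\cU[\Xi]\cdot\cU[\Xi']=\E\,\Xi\cdot\Xi' .
\end{equation}
We write
\[
U=\cU[Z],\qquad U'=\cU[Z'],\qquad\Gamma=U^\top U=G(Z),\qquad\Gamma'=U'^\top U'=G(Z').
\]
The next lemma is the source of the contraction.

\begin{lemma}\label{lem:fock}
Under {\rm (A)}, for every value of $\xi$,
\[
\cA(UU^\top,U'U'^\top)\leq\rho^2\,\cA(\Gamma,\Gamma').
\]
\end{lemma}

\begin{proof}
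We construct a single channel $\Psi$ such that
\begin{equation}\label{eq:Psi}
\Psi(UU^\top)=\Gamma\otimes ee^\top,\qquad\Psi(U'U'^\top)=\Gamma'\otimes e'e'^\top .
\end{equation}
The lemma then follows from (M1), since $\cA(ee^\top,e'e'^\top)=\rho^2$.

Fix $i$, and let $\mathcal V_i$ be the Euclidean space with coordinates indexed by $\{I:I\sim i\}$. Writing $I=\{(i,a)\}\cup A$ identifies $\mathcal V_i$ with a coordinate subspace of $\R^r\otimes\R^\cC$. The Wiener chaos decomposition (see \cite[Chapter 4]{J}) is an isometry from $L^2(\gamma_i)$ onto the direct sum, over $k\geq0$, of the symmetric tensors in $(\mathcal V_i\otimes\R^2)^{\otimes k}$.

Consider $\varphi=s^{-1}N^{-1/2}T_sF$ as a function of $(g_I)_{I\sim i}$, with the other variables fixed. Since $g_I=e\cdot\xi_I$ and $e$ is a unit vector, the image of $\varphi$ under the isometry has the form $\bigoplus_{k\geq0}\varphi_k\otimes e^{\otimes k}$, with symmetric tensors $\varphi_k\in\mathcal V_i^{\otimes k}$. For $I=\{(i,a)\}\cup A\in\cT$ with $A\not\sim i$, we have $Z_{(i,a),A}=\partial_I\varphi$. The image of this derivative is
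\[
\bigoplus_{k\geq1}\sqrt k\,\varphi_k(I,\cdot)\otimes e^{\otimes(k-1)} .
\]
The entries $Z_{(i,a),A}$ with $A\sim i$ vanish. The condition $\E_iZ_i=0$ says that $\varphi_1=0$. Therefore the range of $U$ lies in
\[
\bigoplus_{i\in[N]}\ \bigoplus_{a\in[r]}\ \bigoplus_{k\geq2}\ (\R^r\otimes\R^\cC\otimes\R^2)^{\otimes(k-1)},
\]
and the same holds for $U'$.

Define $\Psi$ on operators on this space as follows. Take the diagonal block indexed by $(i,a,k)$, trace out everything except the first copy of $\R^\cC\otimes\R^2$, and add the results over $(i,a,k)$. This is possible because $k-1\geq1$. The map $\Psi$ is completely positive and preserves the trace. Restricted to operators on the finite-dimensional sum of the ranges of $U$ and $U'$, it is a channel.

The operator $UU^\top$ is the sum of $uu^\top$ over the columns $u$ of $U$. For fixed $i$ and $k$, the sum over $a$ of its diagonal blocks is
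\[
k\sum_{I\sim i}\varphi_k(I,\cdot)\,\varphi_k(I,\cdot)^\top\otimes(ee^\top)^{\otimes(k-1)} .
\]
After the last $k-2$ factors are traced out, we obtain the tensor product of $ee^\top$ with the matrix on $\mathcal V_i$ whose $(J,J')$ entry is
\[
k\sum_{I,I_3,\dots,I_k}\varphi_k(I,J,I_3,\dots,I_k)\,\varphi_k(I,J',I_3,\dots,I_k)=k\,\varphi_k(J,\cdot)\cdot\varphi_k(J',\cdot).
\]
The equality uses the symmetry of $\varphi_k$. The sum of these entries over $k$ is $\E_i[\partial_J\varphi\,\partial_{J'}\varphi]$. Tracing out $\R^r$ then gives $\E_i[Z_i^\top Z_i]$, and summing over $i$ gives $\Gamma$. This proves the first identity in \eqref{eq:Psi}. The second one is proved in the same way.
\end{proof}

Next we show that the affinities at the two ends of our chain of inequalities are both close to
\[
\alpha=\cA(ZZ^\top,Z'Z'^\top).
\]

\begin{lemma}\label{lem:compare}
Assume {\rm (A)} with $K=1$, and let $\delta^2=16P/(N(1-s^2))$. For an absolute constant $C$,
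\[
\E\bigl|\cA(\Phi\Gamma,\Phi\Gamma')-\alpha\bigr|+\E\bigl|\cA(UU^\top,U'U'^\top)-\alpha\bigr|\leq C\bigl(\sqrt\delta+\delta\bigr).
\]
\end{lemma}

\begin{proof}
A Hermite monomial of degree $k$ involves at most $Pk$ sites. It is fixed by $D_j$ if $j$ is one of these sites, and it is annihilated otherwise. Since $ks^{2k}\leq(1-s^2)^{-1}$ and $\E\|Y\|_2^2\leq1$, it follows that
\[
\cD(Z)=\cD(Z')\leq\frac{P}{1-s^2}.
\]
Let $\Xi=[\,Z\ \ Z'\,]$ be the two matrices placed side by side, and set $G=G(\Xi)$ and $\hat G=\Xi^\top\Xi$. The diagonal blocks of $G$ are $\Gamma$ and $\Gamma'$. Those of $\hat G$ are $Z^\top Z$ and $Z'^\top Z'$. We apply Lemma~\ref{lem:lln} with $\kappa=2$, taking for $\Lambda$ the identity, the trace of a diagonal block, or the image of a diagonal block under $\Phi$. By Lemma~\ref{lem:Phi}, this shows that each of
\begin{equation}\label{eq:errors}
\|G-\hat G\|_2,\qquad|\Tr\Gamma-\Tr Z^\top Z|,\qquad\|\Phi\Gamma-ZZ^\top\|_2
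\end{equation}
has second moment at most $\delta^2$. The same holds with $\Gamma',Z'$ in place of $\Gamma,Z$.

For the first term in the lemma, use Lemma~\ref{lem:elem}(ii) with
\[
A_1=\sqrt{\Phi\Gamma},\quad A_2=\sqrt{\Phi\Gamma'},\quad\hat A_1=\sqrt{ZZ^\top},\quad\hat A_2=\sqrt{Z'Z'^\top}.
\]
We have $\Tr\hat A_1=\|Z\|_1\leq1$ and $\Tr A_1^2=\Tr\Gamma$. By (M2), $\|A_1-\hat A_1\|_\infty\leq\|\Phi\Gamma-ZZ^\top\|_2^{1/2}$. The analogous statements hold for $A_2$ and $\hat A_2$, so \eqref{eq:errors} gives the bound.

For the second term, let $\Pi_1,\Pi_2$ be the coordinate projections onto the two groups of columns of $\Xi$. By \eqref{eq:U}, the operator $[\,U\ \ U'\,]=\cU[\Xi]$ has a polar decomposition $O\sqrt G$, where $O$ is isometric on the range of $G$. Then $UU^\top=O\,|\Pi_1\sqrt G|^2O^\top$ and $U'U'^\top=O\,|\Pi_2\sqrt G|^2O^\top$. Arguing in the same way for $\Xi$, we obtain
\[
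\cA(UU^\top,U'U'^\top)=\Tr A_1A_2,\qquad\alpha=\Tr\hat A_1\hat A_2,
\]
where now $A_\ell=|\Pi_\ell\sqrt G|$ and $\hat A_\ell=|\Pi_\ell\sqrt{\hat G}|$. The traces of $\hat A_1$ and $\hat A_2$ are $\|Z\|_1$ and $\|Z'\|_1$, which are at most one. Moreover,
\[
\Tr A_1^2-\Tr\hat A_1^2=\Tr\Gamma-\Tr Z^\top Z,
\]
and similarly for $\ell=2$. Finally, (M3) and (M2) give
\[
\|A_\ell-\hat A_\ell\|_\infty\leq\|A_\ell-\hat A_\ell\|_4\leq C\bigl\|\sqrt G-\sqrt{\hat G}\bigr\|_4\leq C\|G-\hat G\|_2^{1/2}.
\]
Lemma~\ref{lem:elem}(ii) and \eqref{eq:errors} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By scaling, we may take $K=1$. Lemma~\ref{lem:fock} and (M1) give
\[
\cA(UU^\top,U'U'^\top)\leq\rho^2\cA(\Gamma,\Gamma')\leq\rho^2\cA(\Phi\Gamma,\Phi\Gamma').
\]
With Lemma~\ref{lem:compare}, this yields
\[
(1-\rho^2)\,\E\alpha\leq C(\sqrt\delta+\delta).
\]
By (M1) and Lemma~\ref{lem:Phi}, $\cA(Z^\top Z,Z'^\top Z')\leq\alpha$. Lemma~\ref{lem:elem}(i) therefore shows that $Z\cdot Z'\leq\alpha$. From \eqref{eq:ZZ} we conclude that
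\[
\eta(s^2\rho)\leq\frac{CN(\sqrt\delta+\delta)}{1-\rho^2}.
\]

Given $t\in(0,1)$, choose $\rho=s^2=\sqrt t$. Then $1-\rho^2=1-t$ and $\delta^2\leq32P/(N(1-t))$. This proves the bound on $\eta(t)$ when $N(1-t)\geq1$. When $N(1-t)<1$, the bound follows from $\eta(t)\leq\E|\nabla F|^2\leq N/2$, which is a consequence of \eqref{eq:inner} and (A). The case $t=0$ follows by continuity. Finally, by \eqref{eq:var},
\[
\Var F(g)\leq CN\int_0^1\min\bigl\{1,N^{-1/4}u^{-5/4}\bigr\}\,du\leq5CN^{4/5}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec:verify}

\noindent{\bf Positive temperature.} Regard $F=F_N(\beta)$ as a function of $g$, and put $\varepsilon_I=N^{-(|I|-1)/2}$. By Duhamel's formula and H\"older's inequality for traces, a derivative $\partial_{I_1}\cdots\partial_{I_k}$ of the partition function is bounded by $\beta^k\varepsilon_{I_1}\cdots\varepsilon_{I_k}$ times the partition function. Consequently,
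\begin{equation}\label{eq:deriv}
\partial_IF=c_I\varepsilon_I\la S_I\ra,\qquad|\partial_{I_1}\cdots\partial_{I_k}F|\leq C_k\beta^{k-1}\varepsilon_{I_1}\cdots\varepsilon_{I_k}.
\end{equation}
In particular $\eta(t)=Nq_N(t)$. It remains to check (A) with a constant $K$ that depends only on $r$ and $P$.

We have $|Y_{x,A}|\leq N^{-(1+|A|)/2}$ and $\sum_{A\in\cC}N^{-|A|}\leq\sum_{p\geq 1}r^p/p!\leq e^r$. Hence $\|Y_i\|_2^2\leq re^r/N$.

To bound the trace norm, fix a label $a$, and let $\omega$ be the density matrix of the Gibbs state. Let $c(a,A)$ be the coefficient attached to the multiset consisting of $a$ and the labels of $A$. Put
\[
u_i=N^{-1/2}S_{(i,a)}\,\omega^{1/2},\qquad v_A=c(a,A)\,N^{-|A|/2}S_A\,\omega^{1/2}.
\]
Since $\sum_i\|u_i\|_2^2\leq1$ and $\sum_A\|v_A\|_2^2\leq e^r$, the $[N]\times\cC$ matrix with entries $\mathrm{Re}\Tr u_i^*v_A$ has trace norm at most $e^{r/2}$. Its $(i,A)$ entry equals $Y_{(i,a),A}$ unless $A\sim i$, in which case $Y_{(i,a),A}=0$. The difference of the two matrices has rank at most $N$, and its squared Hilbert--Schmidt norm is at most
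\[
\sum_{A\in\cC}|A|\,N^{-1-|A|}\leq\frac{Pe^r}N .
\]
So the difference has trace norm at most $\sqrt P\,e^{r/2}$. Summing over $a$ gives $\|Y\|_1\leq r(1+\sqrt P)e^{r/2}$.

Finally, let $x=(i,a)$, and conjugate $H_N$ by the unitary in (S). This shows that there is $\theta\in\{-1,1\}^\cT$ such that
\begin{equation}\label{eq:gauge}
F\bigl((\theta_Ig_I)_I\bigr)=F(g),\qquad\theta_I=1\ \text{ if }I\not\sim i,\qquad\theta_I=-1\ \text{ if }x\in I .
\end{equation}
If $x\in I$, then $\partial_IF$ is odd under this change of signs, so $\E_i\partial_IF=0$. Thus $\E_iY_i=0$, and Proposition~\ref{prop} gives both bounds in Theorem~\ref{thm1}.

\medskip
\noindent{\bf Zero temperature.} Fix $N$ and let $\beta\to\infty$. Then $F_N(\beta)\to F_N(\infty)$ uniformly in $g$, and for every $g$ the Gibbs state converges to the normalized projection onto the ground space. The constants above do not depend on $\beta$, so both bounds pass to the limit. \qed

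\section{Proof of Theorem \ref{thm2}}

By the limiting argument just given, we may assume that $\beta<\infty$. We keep the notation of Section~\ref{sec:main}. Condition (A) was verified in Section~\ref{sec:verify}, and constants now depend only on $r$.

Since $P=2$, we identify $\cC$ with $X$. The matrix $M=(\mathrm{Re}\,\la S_xS_{x'}\ra)_{x,x'\in X}$ is positive semidefinite, and its diagonal entries are at most one. For $u\geq0$, put
\[
\Theta_u=N^{-1}\,T_{e^{-u}}(\mathrm{Id}+M).
\]
The diagonal entries of $\Theta_u$ are at most $2/N$. Its trace is at most $2r$, and its eigenvalues lie in $[1/N,2r]$. Because $c_I=1$, the matrix $T_{e^{-u}}Y$ is obtained from $\Theta_u$ by setting the $N$ diagonal $r\times r$ blocks to zero. Hence
\begin{equation}\label{eq:diag}
\|\Theta_u-T_{e^{-u}}Y\|_2^2\leq4r^2/N .
\end{equation}
The loss of a square root in Lemma~\ref{lem:compare} can be avoided by working with $\sqrt{\Theta_u}$. An entropy argument shows that this matrix is also stable.

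\begin{lemma}\label{lem:entropy}
For every $u_0>0$ there is $u\in(0,u_0)$ such that $\cD(\sqrt{\Theta_u})\leq C(\log N)/u_0$.
\end{lemma}

\begin{proof}
Let $\mathcal E(u)=\E\Tr\Theta_u\log\Theta_u$, so that $|\mathcal E(u)|\leq2r\log(2rN)$. Since $\partial_u\Theta_u=(\Delta-g\cdot\nabla)\Theta_u$, Gaussian integration by parts gives
\[
-\mathcal E'(u)=\sum_I\E\bigl[\partial_I\Theta_u\cdot\partial_I\log\Theta_u\bigr].
\]
Work in an eigenbasis of $\Theta_u$, with eigenvalues $\lambda_j$. The $(j,k)$ entries of $\partial_I\log\Theta_u$ and $\partial_I\sqrt{\Theta_u}$ are those of $\partial_I\Theta_u$ multiplied by
\[
\frac{\log\lambda_j-\log\lambda_k}{\lambda_j-\lambda_k}\qquad\text{and}\qquad\frac1{\sqrt{\lambda_j}+\sqrt{\lambda_k}},
\]
respectively, where the first factor is $1/\lambda_j$ if $\lambda_j=\lambda_k$. The first factor is at least $2/(\lambda_j+\lambda_k)$, and hence at least twice the square of the second. Therefore
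\[
-\mathcal E'(u)\geq2\sum_I\E\bigl\|\partial_I\sqrt{\Theta_u}\bigr\|_2^2\geq\cD\bigl(\sqrt{\Theta_u}\bigr).
\]
The last step is the Gaussian Poincar\'e inequality in the variables $(g_I)_{I\sim j}$, summed over $j$, as each $I$ involves two sites. The mean value theorem completes the proof.
\end{proof}

Fix $t\in(0,1)$. Let $\rho=\sqrt t$ and $u_0=\frac14\log(1/t)\geq(1-t)/4$. Take $u$ from Lemma~\ref{lem:entropy}, and put $s=e^{-u}$, so that $s^2\rho\geq t$. Write
\[
\Theta=\Theta_u(g),\qquad\Theta'=\Theta_u(g'),\qquad W=\sqrt\Theta,\qquad W'=\sqrt{\Theta'},
\]
and let
\[
\zeta^2=\frac{1+\cD(W)}N\leq\frac{C\log N}{N(1-t)} .
\]
By \eqref{eq:U}, Lemma~\ref{lem:elem}(i) and Lemma~\ref{lem:fock},
\begin{equation}\label{eq:two1}
\E\,Z\cdot Z'=\E\,U\cdot U'\leq\rho\,\E\cA(\Gamma,\Gamma').
\end{equation}
We claim that
\begin{equation}\label{eq:two2}
\E\cA(\Gamma,\Gamma')\leq\E\,Z\cdot Z'+C\zeta .
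\end{equation}

Let $\tilde U=\cU[W]\,W$, where the right-hand factor is evaluated at the actual disorder. Observe that $\|W_i\|_2^2=\sum_a\Theta_{(i,a),(i,a)}\leq2r/N$ and $\Theta_i=W_iW$. Thus
\[
\E\bigl\|\cU[\Theta]-\tilde U\bigr\|_2^2=\sum_i\E\bigl\|W_i^{(i)}(W^{(i)}-W)\bigr\|_2^2\leq\frac{4r}N\,\cD(W).
\]
Together with \eqref{eq:U} and \eqref{eq:diag}, this gives $\E\|U-\tilde U\|_2^2\leq C\zeta^2$. Define $\tilde U'$ in the same way from $W'$, and set
\[
\tilde\Gamma=\tilde U^\top\tilde U=W\,G(W)\,W,\qquad\tilde\Gamma'=\tilde U'^\top\tilde U'=W'\,G(W')\,W' .
\]
The operators $U,U',\tilde U,\tilde U'$ all have Hilbert--Schmidt norm at most $C$. Since $\cA(\Gamma,\Gamma')=\Tr|U||U'|$, (M3) with $p=2$ shows that
\begin{equation}\label{eq:two3}
\E\bigl|\cA(\Gamma,\Gamma')-\cA(\tilde\Gamma,\tilde\Gamma')\bigr|\leq C\zeta .
\end{equation}

The concave function $\cA$ lies below its tangent plane at the positive definite pair $(\Theta^2,\Theta'^2)$. Its partial gradients at that point are the symmetric solutions $L,L'$ of
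\[
\Theta L+L\Theta=\Theta',\qquad\Theta'L'+L'\Theta'=\Theta .
\]
Since $\tilde\Gamma-\Theta^2=W(G(W)-\Theta)W$, we obtain
\[
\cA(\tilde\Gamma,\tilde\Gamma')\leq\Theta\cdot\Theta'+(WLW)\cdot\bigl(G(W)-\Theta\bigr)+(W'L'W')\cdot\bigl(G(W')-\Theta'\bigr).
\]
In an eigenbasis of $\Theta$, the $(j,k)$ entry of $WLW$ is $\Theta'_{jk}\sqrt{\lambda_j\lambda_k}/(\lambda_j+\lambda_k)$. Hence $\|WLW\|_2\leq\frac12\|\Theta'\|_2\leq r$, and likewise $\|W'L'W'\|_2\leq r$. Lemma~\ref{lem:lln}, applied to $\Xi=W$, gives $\E\|G(W)-\Theta\|_2^2\leq C\zeta^2$, and the same holds for $W'$. By \eqref{eq:diag}, $|\Theta\cdot\Theta'-Z\cdot Z'|\leq C\zeta$. These estimates and \eqref{eq:two3} prove \eqref{eq:two2}.

Combining \eqref{eq:two1} and \eqref{eq:two2} gives $(1-\rho)\,\E\,Z\cdot Z'\leq C\zeta$. By \eqref{eq:ZZ} and the monotonicity of $\eta$,
\[
q_N(t)\leq\frac{\eta(s^2\rho)}N\leq\frac{C\zeta}{1-t}\leq\frac{C}{(1-t)^{3/2}}\sqrt{\frac{\log N}N}.
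\]
The case $t=0$ follows by continuity. Since also $q_N(t)\leq C$, the variance bound follows from \eqref{eq:var} and the inequality $\int_0^1\min\{1,av^{-3/2}\}\,dv\leq3a^{2/3}$ with $a=\sqrt{(\log N)/N}$. \qed

\section{Proof of Theorem \ref{thm3}}

We use Lindeberg's replacement method, which was applied to the mean free energy in \cite{CH,Cr}. Here it is applied to the second moment, and (S) is used to control the third-order terms. Constants may depend on $r,P,\beta$ and $m$. Since $|\cT_p|\leq(rN)^p$, we have
\begin{equation}\label{eq:sums}
\sum_{|I|=2}\varepsilon_I^3\leq C\sqrt N,\qquad\sum_{|I|\geq3}\varepsilon_I^3+\sum_I\varepsilon_I^4\leq C,
\end{equation}
and, for every site $i$,
\begin{equation}\label{eq:sums2}
\sum_{J\sim i}\varepsilon_J^2\leq C,\qquad\sum_{J\sim i}\varepsilon_J^3\leq\frac C{\sqrt N}.
\end{equation}

Take $h$ independent of $g$. Call $y$ a \emph{hybrid} if $y_I=h_I$ on some deterministic subset of $\cT$ and $y_I=g_I$ elsewhere. Let $\mu=\E F(g)$, and let $\mathcal M<\infty$ be the maximum of $\E(F(y)-\mu)^2$ over all hybrids.

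Fix a hybrid $y$ and $I\in\cT$. Let $f(z)$ be the value of $F$ when the $I$-th coordinate of $y$ is set to $z$, and let $f_k$ be the $k$-th derivative of $f$ at $0$. Then $\E|f_0-\mu|^2\leq(\sqrt{\mathcal M}+1)^2$. By \eqref{eq:deriv},
\[
\Bigl|f(z)-f_0-f_1z-\frac{f_2z^2}2-\frac{f_3z^3}6\Bigr|\leq C\varepsilon_I^4z^4,\qquad\bigl|(f(z)-f_0)^2-f_1^2z^2\bigr|\leq C\varepsilon_I^3|z|^3 .
\]
We insert these bounds into
\[
(f(z)-\mu)^2=(f_0-\mu)^2+2(f_0-\mu)(f(z)-f_0)+(f(z)-f_0)^2 .
\]
The first two moments of $h_I$ and $g_I$ agree. So exchanging them changes $\E(F(y)-\mu)^2$ by at most
\begin{equation}\label{eq:swap}
C\bigl|\E(f_0-\mu)f_3\bigr|+C\varepsilon_I^4(\sqrt{\mathcal M}+1)+C\varepsilon_I^3 .
\end{equation}
If $|I|\geq3$, we bound the first term by $C\varepsilon_I^3(\sqrt{\mathcal M}+1)$.

If $|I|=2$, pick $x=(i,a)\in I$, and let $\E_i$ integrate over $(y_J)_{J\sim i}$. Then
\[
\E(f_0-\mu)f_3=\E(f_0-\E_if_0)f_3+\E\bigl[(\E_if_0-\mu)\,\E_if_3\bigr].
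\]
By the Efron--Stein inequality and \eqref{eq:sums2}, $\E(f_0-\E_if_0)^2\leq C$. So the first term on the right is at most $C\varepsilon_I^3$ in absolute value.

The function $f_3$ is odd under the change of signs in \eqref{eq:gauge}. Hence $\E_if_3$ would vanish if all the $y_J$ with $J\sim i$ were Gaussian. We replace these variables by Gaussian ones one at a time, using a Taylor expansion to second order and \eqref{eq:deriv} with $k=6$. This gives
\[
|\E_if_3|\leq C\varepsilon_I^3\sum_{J\sim i}\varepsilon_J^3\leq\frac{C\varepsilon_I^3}{\sqrt N}.
\]
Therefore, for $|I|=2$,
\[
\bigl|\E(f_0-\mu)f_3\bigr|\leq C\varepsilon_I^3\Bigl(1+\frac{\sqrt{\mathcal M}+1}{\sqrt N}\Bigr).
\]

Every hybrid can be reached from $g$ by exchanging each coordinate at most once. Summing \eqref{eq:swap} and using \eqref{eq:sums}, we find that
\[
\mathcal M\leq\Var F(g)+C\sqrt N+C\sqrt{\mathcal M}.
\]
It follows that $\Var F(h)\leq\mathcal M\leq2\Var F(g)+C\sqrt N$. \qed

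\begin{thebibliography}{99}

\bibitem{AB} A.~Adhikari and C.~Brennecke. Free energy of the quantum Sherrington--Kirkpatrick spin-glass model with transverse field. \emph{J. Math. Phys.} 61 (2020).

\bibitem{AG} O.~Al-Ghattas and D.~Gamarnik. Circuit complexity lower bounds for quantum spin glasses. arXiv:2607.14384.

\bibitem{An} T.~Ando. Comparison of norms $|||f(A)-f(B)|||$ and $|||f(|A-B|)|||$. \emph{Math. Z.} 197 (1988).

\bibitem{ACKK} E.~R. Anschuetz, C.-F. Chen, B.~T. Kiani and R.~King. Strongly interacting fermions are non-trivial yet non-glassy. arXiv:2408.15699.

\bibitem{AGK} E.~R. Anschuetz, D.~Gamarnik and B.~T. Kiani. Bounds on the ground state energy of quantum $p$-spin Hamiltonians. arXiv:2404.07231.

\bibitem{AY} H.~Araki and S.~Yamagami. An inequality for Hilbert--Schmidt norm. \emph{Comm. Math. Phys.} 81 (1981).

\bibitem{AL} P.~M. Aronow and P.~Lopatto. Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model. arXiv:2609.09103.

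\bibitem{BM} A.~J. Bray and M.~A. Moore. Replica theory of quantum spin glasses. \emph{J. Phys. C} 13 (1980).

\bibitem{CH} P.~Carmona and Y.~Hu. Universality in Sherrington--Kirkpatrick's spin glass model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006).

\bibitem{C09} S.~Chatterjee. Disorder chaos and multiple valleys in spin glasses. arXiv:0907.3381.

\bibitem{C14} S.~Chatterjee. \emph{Superconcentration and Related Topics}. Springer, 2014.

\bibitem{CDP} W.-K. Chen, P.~Dey and D.~Panchenko. Fluctuations of the free energy in the mixed $p$-spin models with external field. \emph{Probab. Theory Related Fields} 168 (2017).

\bibitem{CL} W.-K. Chen and W.-K. Lam. Universality of superconcentration in the Sherrington--Kirkpatrick model. arXiv preprint, 2023.

\bibitem{Cr} N.~Crawford. Thermodynamics and universality for mean field quantum spin glasses. \emph{Comm. Math. Phys.} 274 (2007).

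\bibitem{D} E.~B. Davies. Lipschitz continuity of functions of operators in the Schatten classes. \emph{J. London Math. Soc.} 37 (1988).

\bibitem{ES} L.~Erd\H{o}s and D.~Schr\"oder. Phase transition in the density of states of quantum spin glasses. \emph{Math. Phys. Anal. Geom.} 17 (2014).

\bibitem{J} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{LMRW} H.~Leschke, C.~Manai, R.~Ruder and S.~Warzel. Existence of replica-symmetry breaking in quantum glasses. \emph{Phys. Rev. Lett.} 127 (2021).

\bibitem{L} E.~H. Lieb. Convex trace functions and the Wigner--Yanase--Dyson conjecture. \emph{Adv. Math.} 11 (1973).

\bibitem{MW} C.~Manai and S.~Warzel. A Parisi formula for quantum spin glasses. arXiv:2403.06155.

\bibitem{OA1} OpenAI. The low-temperature Sherrington--Kirkpatrick fluctuation scale. Preprint, github.com/openai/math, 2026.

\bibitem{OA2} OpenAI. The low-temperature Sherrington--Kirkpatrick free-energy limiting law. Preprint, github.com/openai/math, 2026.

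\bibitem{U} A.~Uhlmann. Relative entropy and the Wigner--Yanase--Dyson--Lieb concavity in an interpolation theory. \emph{Comm. Math. Phys.} 54 (1977).

\end{thebibliography}

\end{document}
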